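\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\C{\mathbb C}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\HT{(\mathcal{HT})}
\def\L{\mathscr L}
\def\S{\mathscr S}
\def\RR{\mathcal R}
\def\Mbar{\overline{M}}
\def\one{\mathbf 1}
\def\eps{\varepsilon}
\def\st{;\;}
\def\scH{{}^{\mathrm{sc}}H}
\def\scT{{}^{\mathrm{sc}}T}
\def\scsym{{}^{\mathrm{sc}}\sigma}
\def\scDiff{{}^{\mathrm{sc}}\mathrm{Diff}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\op}{op}

\begin{document}

\title[Hilbert transforms and maximal regularity]{Hilbert transforms,
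$\RR$-boundedness, and maximal regularity for elliptic scattering operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Denk and Krainer that, for a
parameter-elliptic scattering operator $A$ with operator valued coefficients, the
family $\lambda(A-\lambda)^{-1}$ is $\RR$-bounded for large $\lambda$ in every
scattering Sobolev space. By the fundamental theorem of calculus, a symbol that is
homogeneous of degree zero in $(\xi,|\lambda|^{1/\mu})$, where $\mu$ is the order of
$A$, is an integral of indicator functions of polyhedral cones. Its $\RR$-bound
therefore comes directly from the continuity of the Hilbert transform. This replaces
both the operator valued multiplier theorem and the calculus of $\RR$-bounded symbols.
The fibres are only assumed to be of class $\HT$; Pisier's property $(\alpha)$ is not
needed.
\end{abstract}

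\maketitle

\section{Introduction}

\noindent
Fixed point arguments for quasilinear parabolic equations depend on solving the
linearized equation without loss of regularity. For background on this subject we
refer to Denk, Hieber, and Pr\"uss \cite{DHP} and to Kunstmann and Weis \cite{KW}.

\begin{definition}
Let $A$ be closed and densely defined in a Banach space $Y$. We say that $A$ has
\emph{maximal regularity} if, for $1<q<\infty$ and every $f\in L_q((0,\infty),Y)$, the
problem $u'-Au=f$, $u(0)=0$, has exactly one solution in
$W^1_q((0,\infty),Y)\cap L_q((0,\infty),\mathcal D(A))$.
\end{definition}

\noindent
The space $Y$ is of \emph{class $\HT$} if the Hilbert transform, or equivalently the
Fourier multiplier with symbol $\one_{[0,\infty)}$, is continuous in $L_p(\R,Y)$ for
$1<p<\infty$. In such a space, by a theorem of Weis \cite{Weis}, $A$ has maximal
regularity as soon as $\lambda(A-\lambda)^{-1}$ exists and is $\RR$-bounded for
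$\Re(\lambda)\geq0$.

Denk and Krainer \cite[Theorem 5.5]{DK} established this resolvent bound, for large
$\lambda$, for elliptic scattering operators acting in a bundle of Banach spaces of
class $\HT$ with Pisier's property $(\alpha)$. They develop a calculus of $\RR$-bounded
symbols with asymptotic summation, separate variables by projective tensor products,
apply the multiplier theorem of Girardi and Weis \cite{GW}, and construct a parametrix
modulo smoothing operators. Krainer's short proof for cylindrical ends \cite{Krainer}
quotes the resulting theorem on pseudodifferential families, and the work of Denk and
Seiler \cite{DS} on boundary problems again uses tensor products and \cite{GW}. The
other established method treats constant coefficients first, by multiplier theorems and
kernel estimates, and then freezes coefficients and perturbs. It is carried out in
\cite{DHP} in Euclidean $L_p$-spaces, already without property $(\alpha)$. See Kaip and
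Saal \cite{KS} for the passage to other scales of spaces by interpolation of
$\RR$-bounds, and Amann \cite{Amann} for localization on noncompact manifolds.

In this note the theorem of Denk and Krainer is derived from the Hilbert transform
itself. Let $a(x,\xi)$ be the principal symbol of $A$, of degree $\mu$, and write
$\lambda=\tau^\mu e^{i\theta}$. The function $\lambda(a(x,\xi)-\lambda)^{-1}$ depends on
$(\xi,\tau)$ only through ratios of coordinates. Applying the fundamental theorem of
calculus in these ratios represents it as an integral of terms
$$
\text{(function of $x$)}\times\text{(indicator function of a polyhedron in $\xi$)}.
$$
As $\lambda$ varies, the faces of each polyhedron move parallel to themselves. A
translation in $\xi$ is a conjugation by a function of modulus one, so every term is
$\RR$-bounded, and hence so is the integral. The rest of the proof is essentially the
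Leibniz rule and a Neumann series. There is no symbolic calculus, no freezing of
coefficients, and no interpolation or dualization of $\RR$-bounds.

The separate ingredients are classical. Writing a multiplier as an integral of indicator
functions is the idea behind the theorems of Marcinkiewicz and Stechkin, and the
$\RR$-boundedness of frequency projections onto intervals, obtained by modulation, is a
standard step towards the vector valued multiplier theorems \cite{HNVW,KW,Weis}.
Reducing a homogeneous operator to directional Hilbert transforms is in the spirit of
the method of rotations of Calder\'on and Zygmund \cite{CZ}; for the study of
homogeneous multipliers as functions of coordinate ratios see Carbery and Seeger
\cite{CS}. The use of $\tau$ as a covariable goes back to Agmon \cite{Agmon}, and
parametrices consisting of one term go back to E.~E.~Levi. Our contribution is the
observation that, for symbols homogeneous in $(\xi,\tau)$, these devices give the
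$\RR$-bound at once, with variable operator valued coefficients and without
Littlewood--Paley theory.

Section \ref{sec-R} collects the rules for $\RR$-bounds. Section \ref{sec-symbols}
contains the argument just described (Theorem \ref{Cones}), and Section \ref{sec-local}
the local parametrices. The main result is Theorem \ref{Main} in Section
\ref{sec-scattering}. It covers all real Sobolev orders $s$ and all $1<p<\infty$, with a
threshold for $|\lambda|$ that depends on neither. For integer $s$ its proof rests only
on the definition of class $\HT$ and Kahane's contraction principle. For other $s$ we
also quote the complex interpolation of Bessel potential spaces, solely to know that
smooth multiplications and changes of coordinates act on these spaces. As in \cite{DK},
the theorem of Weis then gives maximal regularity (Corollary \ref{MaxReg}). The
anisotropic operators on $\R^d$ that serve as a further illustration in
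\cite[Section 4]{DK} are not considered here.

\section{Preliminaries on $\RR$-boundedness}\label{sec-R}

\noindent
Let $1<p<\infty$, and let $\E$ denote the average over all choices of signs
$\eps_1,\ldots,\eps_N\in\{-1,1\}$.

\begin{definition}
A family $T(\lambda)$, $\lambda\in\Gamma$, of continuous operators between two Banach
spaces is \emph{$\RR$-bounded} if there is a constant $C$ with
$$
\Bigl(\E\Bigl\|\sum_{j=1}^N\eps_jT(\lambda_j)u_j\Bigr\|^p\Bigr)^{1/p}
\leq C\Bigl(\E\Bigl\|\sum_{j=1}^N\eps_ju_j\Bigr\|^p\Bigr)^{1/p}
$$
for all $N$, all $\lambda_j\in\Gamma$, and all vectors $u_j$. The least such $C$ is
denoted by $\RR(T)$.
\end{definition}

\noindent
The notion does not depend on $p$. In spaces modelled on $L_p$ we always use that same
exponent.

\begin{remark}\label{Rules}
We need the following standard rules, see \cite{DHP,KW}.
\begin{enumerate}[i)]
\item By definition $\sup\|T(\lambda)\|\leq\RR(T)$, with equality for constant families,
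and
$$
\RR(S+T)\leq\RR(S)+\RR(T),\qquad \RR(ST)\leq\RR(S)\RR(T).
$$
The first inequality extends to series that converge for each $\lambda$. In particular,
$\RR(K)\leq\frac12$ implies $\RR\bigl((1+K)^{-1}\bigr)\leq2$.
\item \emph{Kahane's contraction principle}: The multiplications by complex numbers of
modulus at most $1$ have $\RR$-bound at most $2$. Applying this at each point and
integrating gives the same bound for the multiplications in $L_p(\R^d,E)$ by scalar
functions of modulus at most $1$, for any Banach space $E$.
\item By i) and ii), finite unions of $\RR$-bounded families are $\RR$-bounded. Moreover,
a resolvent is $\RR$-bounded on compact subsets of the resolvent set. Indeed, with
$G=(A-\lambda_0)^{-1}$ we have $(A-\lambda)^{-1}=G(1-(\lambda-\lambda_0)G)^{-1}$, and
this is $\RR$-bounded on the disc $4\|G\||\lambda-\lambda_0|\leq1$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{Integral}
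Let $Y_0$ be a dense subspace of a Banach space $Y$, let $W\subset Y^*$ be a norming
subspace, and let $(\Omega,\nu)$ be a finite measure space. Suppose that
$T(\lambda):Y_0\to Y$ satisfies
$$
\langle T(\lambda)u,w\rangle=\int_\Omega\langle T_t(\lambda)u,w\rangle\,d\nu(t),
\qquad u\in Y_0,\ w\in W,
$$
where $T_t(\lambda)\in\L(Y)$ and $\RR(T_t)\leq C$ for each fixed $t$. Then the
$T(\lambda)$ extend continuously to $Y$, and $\RR(T)\leq C\nu(\Omega)$.
\end{lemma}
\begin{proof}
Let $u_j\in Y_0$, and let $w_\eps\in W$ with $\E\|w_\eps\|^{p'}\leq1$. H\"older's
inequality under the integral gives
$$
\Bigl|\E\Bigl\langle\sum_j\eps_jT(\lambda_j)u_j,w_\eps\Bigr\rangle\Bigr|
\leq C\nu(\Omega)\Bigl(\E\Bigl\|\sum_j\eps_ju_j\Bigr\|^p\Bigr)^{1/p}.
$$
Take the supremum over $(w_\eps)$ and use the density of $Y_0$.
\end{proof}

\section{Homogeneous symbols, and operator families on $\R^d$}\label{sec-symbols}

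\noindent
Let $E$ be a Banach space of class $\HT$, and let $h\geq1$ be a bound for the multiplier
$\one_{[0,\infty)}$ in $L_p(\R,E)$. We write $D=-i\partial$ and
$\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $C_b^\infty$ stands for the smooth functions
that are bounded together with all derivatives.

The space $H^s_p=H^s_p(\R^d,E)$ is the completion of $\S(\R^d,E)$ in the norm
$\|u\|_s=\|\langle D\rangle^su\|_{L_p}$. The space $\S(\R^d,E^*)$ is norming for it. We
use two standard facts, see \cite[Theorems 5.6.11 and 5.6.9]{HNVW}:
\begin{gather}
\|u\|_{s+1}\simeq\|u\|_s+\sum_{k=1}^d\|D_ku\|_s,\qquad s\in\R,\label{Lift}\\
[H^k_p,H^{k+1}_p]_\vartheta=H^{k+\vartheta}_p,\qquad k\in\mathbb Z,\ 0<\vartheta<1.
\label{Interpol}
\end{gather}
Let $k\in\N_0$. By \eqref{Lift}, $H^k_p$ is normed by
$\sum_{|\alpha|\leq k}\|D^\alpha u\|_{L_p}$, and $H^{-k}_p=(1-\Delta)^kH^k_p$ is the
space of sums $\sum_{|\alpha|\leq k}D^\alpha f_\alpha$, $f_\alpha\in L_p$, with the
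quotient norm. Hence the Leibniz rule for integer $s$, and then \eqref{Interpol} for all
$s$, give
\begin{equation}\label{Mult}
\|cu\|_s\leq C_{s,p}\max_{|\alpha|\leq|s|+1}\|D^\alpha c\|_\infty\,\|u\|_s,
\qquad c\in C_b^\infty(\R^d,\L(E)).
\end{equation}

\begin{lemma}\label{Halfspace}
For $v\in\R^d$ and $c\in\R$ let $\Pi_{v,c}$ be the Fourier multiplier whose symbol is the
indicator function of $\{\xi\st v\cdot\xi\geq c\}$. For each fixed $v$, the family
$\Pi_{v,c}$, $c\in\R$, has $\RR$-bound at most $4h$ in $H^s_p$.
\end{lemma}
\begin{proof}
Multipliers commute with $\langle D\rangle^s$, so we may take $s=0$. For $v=0$ the
family is $\{0,1\}$. For $v\neq0$, a rotation and Fubini's theorem show that
$\|\Pi_{v,0}\|\leq h$, and
$$
\Pi_{v,c}=e^{ix\xi_0}\,\Pi_{v,0}\,e^{-ix\xi_0},\qquad \xi_0=cv/|v|^2.
$$
Now apply Remark \ref{Rules} i) and ii).
\end{proof}

\subsection*{Operators depending on a parameter}

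Fix $\mu\in\N$ and a closed sector $\Lambda=\{re^{i\theta}\st r\geq0,\ \theta\in I\}$,
where $I$ is a compact interval. (If $I$ is a point, derivatives in $\theta$ are read as
zero.) For each $\lambda\in\Lambda\setminus\{0\}$ we fix a representation
$$
\lambda=\tau^\mu e^{i\theta},\qquad \tau>0,\ \theta\in I.
$$
Let $Z=\{\zeta=(\xi,\tau)\in\R^d\times[0,\infty)\st\zeta\neq0\}$.

\begin{definition}
For $m\in\mathbb Z$ let $S^{(m)}$ consist of the smooth functions
$b(x,\zeta,\theta)$ on $\R^d\times Z\times I$ with values in $\L(E)$ that are positively
homogeneous of degree $m$ in $\zeta$ and, together with all their derivatives, bounded
on $|\zeta|=1$. The left and right quantizations of $b$ are
\begin{align*}
\op(b)(\lambda)u(x)&=(2\pi)^{-d}\int e^{ix\xi}\,b(x,\xi,\tau,\theta)\hat u(\xi)\,d\xi,\\
\op'(b)(\lambda)u(x)&=(2\pi)^{-d}\int e^{ix\xi}
\Bigl(\int e^{-ix'\xi}\,b(x',\xi,\tau,\theta)u(x')\,dx'\Bigr)d\xi.
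\end{align*}
\end{definition}

\noindent
For fixed $\tau>0$ every derivative of $b$ is $O(\langle\xi\rangle^m)$. Integration by
parts therefore shows that both operators map $\S(\R^d,E)$ to itself.

\begin{theorem}\label{Cones}
Let $b\in S^{(-j)}$ with $j\in\N_0$, and let $s\in\R$, $1<p<\infty$.
\begin{enumerate}[i)]
\item The families $\tau^j\op(b)(\lambda)$ and $\tau^j\op'(b)(\lambda)$,
$\lambda\in\Lambda\setminus\{0\}$, are $\RR$-bounded in $\L(H^s_p)$.
\item Each $\op(b)(\lambda)$ is continuous from $H^s_p$ to $H^{s+j}_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) Since $\tau^jb\in S^{(0)}$, we may assume that $j=0$. We split the half-space $\tau>0$
according to the coordinate of largest modulus. Let $\ell$ be one of the $2d+1$ linear
forms $\tau,\pm\xi_1,\ldots,\pm\xi_d$, let $\ell_1,\ldots,\ell_d$ be the remaining
coordinates of $\zeta$, and put
$$
Z_\ell=\{\zeta\st\tau>0,\ |\ell_i(\zeta)|\leq\ell(\zeta)\text{ for }i=1,\ldots,d\}.
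$$
For every $\tau>0$ we have $\sum_\ell\one_{Z_\ell}(\xi,\tau)=1$ for almost all $\xi$.

Fix $\ell$. On $Z_\ell$, homogeneity gives
$$
b(x,\zeta,\theta)=g(x,y),\qquad
y=\Bigl(\frac{\ell_1(\zeta)}{\ell(\zeta)},\ldots,
\frac{\ell_d(\zeta)}{\ell(\zeta)},\theta\Bigr),
$$
where $g$ is the restriction of $b$ to $\{\ell=1,\ |\ell_i|\leq1,\ \tau\geq0\}$. Thus
$g\in C_b^\infty(\R^d\times Q,\L(E))$ for a compact box
$Q=\prod_{i=1}^{d+1}[y_i^-,y_i^+]$, whose first $d$ edges are $[-1,1]$ or $[0,1]$ and
whose last edge is $I$. Applying the formula
$$
f(y_i)=f(y_i^-)+\int_{y_i^-}^{y_i^+}f'(t_i)\,\one_{\{t_i\leq y_i\}}\,dt_i
$$
in each variable, we get
\begin{equation}\label{FTC}
g(x,y)=\sum_{J\subset\{1,\ldots,d+1\}}\int_{Q_J}c_{J,t}(x)\,\one_{\{t\leq y\}}\,dt,
\qquad c_{J,t}(x)=\Bigl(\prod_{i\in J}\partial_{y_i}\Bigr)g(x,t).
\end{equation}
Here $t\leq y$ is meant componentwise, and the face
$Q_J=\{t\in Q\st t_i=y_i^-\text{ for }i\notin J\}$ carries $|J|$-dimensional Lebesgue
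measure, which is a unit mass if $J=\emptyset$.

Let $t\in Q$ and $\tau>0$. The two conditions $\zeta\in Z_\ell$ and $t\leq y$ together
are equivalent to
\begin{equation}\label{Polyhedron}
t_i\,\ell(\zeta)\leq\ell_i(\zeta)\leq\ell(\zeta)\quad(i=1,\ldots,d),\qquad
t_{d+1}\leq\theta.
\end{equation}
To see that \eqref{Polyhedron} implies $\zeta\in Z_\ell$, note that $\tau$ is either
$\ell$ or one of the $\ell_i$, so that $\ell(\zeta)\geq\tau>0$, and that $t_i\geq-1$.
Each of the $2d+1$ inequalities \eqref{Polyhedron} has the form
$v\cdot\xi\geq c(\lambda)$ with a vector $v$, possibly zero, that \emph{does not depend
on $\lambda$}. Let $\Pi_t(\lambda)$ be the product of the corresponding operators
$\Pi_{v,c(\lambda)}$. Its symbol is the indicator function of \eqref{Polyhedron}, and
Lemma \ref{Halfspace} gives
$$
\RR(\Pi_t)\leq(4h)^{2d+1}\qquad\text{for every }t\in Q.
$$

Multiply \eqref{FTC} by $\one_{Z_\ell}$ and sum over $\ell$, on which $Q_J$, $c_{J,t}$,
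and $\Pi_t$ depend. This yields
$$
\op(b)(\lambda)=\sum_{\ell,J}\int_{Q_J}c_{J,t}\,\Pi_t(\lambda)\,dt,\qquad
\op'(b)(\lambda)=\sum_{\ell,J}\int_{Q_J}\Pi_t(\lambda)\,c_{J,t}\,dt.
$$
More precisely, these identities hold by Fubini's theorem when applied to
$u\in\S(\R^d,E)$ and paired with $w\in\S(\R^d,E^*)$. The multiplications by $c_{J,t}$ do
not depend on $\lambda$, and by \eqref{Mult} they are bounded in $H^s_p$ uniformly in
$t$. So Lemma \ref{Integral} proves i).

ii) For $j=0$ this is contained in i). The general case follows by induction from
\eqref{Lift} and
$$
D_k\op(b)(\lambda)=\op(\xi_kb)(\lambda)+\tau^{-1}\op(\tau D_{x_k}b)(\lambda),
$$
because $\xi_kb$ and $\tau D_{x_k}b$ belong to $S^{(1-j)}$.
\end{proof}

\begin{remark}
\begin{enumerate}[i)]
\item It matters that the $\RR$-bound is taken for fixed $t$, before integrating. For
$d\geq2$ and $p\neq2$ the half-space multipliers with arbitrary normals are not
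$\RR$-bounded, even for $E=\C$, by Fefferman's counterexample \cite{Fefferman}.
\item For $s=0$ the proof of part i) uses neither \eqref{Lift} nor \eqref{Interpol}.
Applied to $\tau/|\zeta|$ and $\xi_k/|\zeta|$ at $\tau=1$, it shows that
$\langle D\rangle^{-1}$ and $D_k\langle D\rangle^{-1}$ are continuous in $L_p$. Since
$\langle D\rangle=\langle D\rangle^{-1}+\sum_kD_k\langle D\rangle^{-1}D_k$, this proves
\eqref{Lift}. Thus only \eqref{Interpol} has to be quoted, and only for noninteger $s$.
\end{enumerate}
\end{remark}

\noindent
The following familiar kernel estimate is needed only to make the threshold $R$ in
Theorem \ref{Main} independent of $p$.

\begin{lemma}\label{Young}
Let $b\in S^{(-j)}$ with $j\geq1$. Then $\op(b)(\lambda)$ and $\op'(b)(\lambda)$ have
norm at most $C\tau^{-j}$ in $L_p(\R^d,E)$, with $C$ independent of $\lambda$ and $p$.
\end{lemma}
\begin{proof}
Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{n\geq0}\chi(2^{-n}r)=1$ for
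$r\geq1$, and put $\tilde b=\chi(|\zeta|)b$ and $N_n=2^n\tau$. Then
$$
b(x,\xi,\tau,\theta)=\sum_{n\geq0}N_n^{-j}\,\tilde b(x,\xi/N_n,2^{-n},\theta).
$$
The function $\tilde b$ has bounded derivatives and vanishes for $|\xi|\geq2$. In either
quantization the $n$-th term therefore has an integral kernel of norm at most
$CN_n^{d-j}\langle N_n(x-x')\rangle^{-d-1}$. By Young's inequality its operator norm is
at most $C'N_n^{-j}$ for all $p$. Now sum over $n$.
\end{proof}

\section{Parametrices for elliptic operators on $\R^d$}\label{sec-local}

\noindent
Let $A=\sum_{|\alpha|\leq\mu}a_\alpha(x)D^\alpha$ with
$a_\alpha\in C_b^\infty(\R^d,\L(E))$, and let
$a(x,\xi)=\sum_{|\alpha|=\mu}a_\alpha(x)\xi^\alpha$.

\begin{proposition}\label{Local}
Let $\varphi\in C_b^\infty(\R^d)$. Assume that $a(x,\xi)-\tau^\mu e^{i\theta}$ has a
uniformly bounded inverse for $x\in\supp\varphi$, $\theta\in I$, and $\zeta\in Z$ with
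$|\zeta|=1$. Then there are $b\in S^{(-\mu)}$ and $r_j,r_j'\in S^{(-j)}$, all vanishing
for $x\notin\supp\varphi$, such that on $\S(\R^d,E)$
\begin{align*}
(A-\lambda)\op(b)(\lambda)&=\varphi+\sum_{j=1}^\mu\op(r_j)(\lambda),\\
\op'(b)(\lambda)(A-\lambda)&=\varphi+\sum_{j=1}^\mu\op'(r_j')(\lambda).
\end{align*}
\end{proposition}
\begin{proof}
The assumption persists for $x$ in a neighborhood of $\supp\varphi$. Put
$$
b=\varphi(x)\bigl(a(x,\xi)-\tau^\mu e^{i\theta}\bigr)^{-1},
$$
extended by zero. The rule for differentiating an inverse shows that $b\in S^{(-\mu)}$.
Differentiation under the integral sign shows that $(A-\lambda)\op(b)$ is the left
quantization, and integration by parts in $x'$ that $\op'(b)(A-\lambda)$ is the right
quantization, of
$$
\sum_{|\alpha|\leq\mu}a_\alpha\,(\xi+D_x)^\alpha b-\lambda b
\qquad\text{and}\qquad
\sum_{|\alpha|\leq\mu}(\xi-D_x)^\alpha(b\,a_\alpha)-\lambda b,
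$$
respectively. Expand the powers. The terms of degree $0$ in $\zeta$ add up to
$(a-\lambda)b=\varphi$ and $b(a-\lambda)=\varphi$. Every other term is the product of a
monomial $\xi^\beta$, $|\beta|<\mu$, and an element of $S^{(-\mu)}$. Collecting the terms
with $|\beta|=\mu-j$ gives $r_j$ and $r_j'$.
\end{proof}

\section{Maximal regularity for elliptic scattering operators}\label{sec-scattering}

\noindent
Let $\Mbar$ be a compact smooth manifold with boundary, of dimension $d$, and let
$X\to\Mbar$ be a smooth bundle of Banach spaces of class $\HT$. We recall the setting of
Melrose \cite{Melrose} and \cite[Section 5]{DK} in the local form in which it will be
used.

\subsection*{Scattering differential operators}

The map $x\mapsto(1,x)/\langle x\rangle$ identifies $\R^d$ with the interior of the
closed half-sphere $\mathbb S^d_+$. By a \emph{chart} we mean an open set
$U\subset\Mbar$, identified diffeomorphically with an open subset of $\mathbb S^d_+$,
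together with a trivialization $X|_U\cong U\times E$. The set $U$, and compact subsets
of it, may contain boundary points. Smoothness on $U$ is understood up to the boundary.

The scattering vector fields are the smooth vector fields that near $\partial\Mbar$ are
combinations, with smooth coefficients, of $\varrho^2\partial_\varrho$ and
$\varrho\,\partial_{\omega_k}$. Here $\varrho$ is a boundary defining function and the
$\omega_k$ are coordinates on the boundary. These fields are the sections of a bundle
$\scT\Mbar$. Polar coordinates, with $\varrho=1/|x|$, show that in a chart
$\partial_{x_1},\ldots,\partial_{x_d}$ form a smooth frame of this bundle. In particular
they are smooth vector fields on the compact manifold $\mathbb S^d_+$, so extension by
zero gives
\begin{equation}\label{Bounded}
C_c^\infty(U,\L(E))\subset C_b^\infty(\R^d,\L(E)).
\end{equation}
In every chart, an operator $A\in\scDiff^\mu(\Mbar;X)$ and its principal scattering
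symbol on $\scT^*\Mbar$ take the form
$$
A=\sum_{|\alpha|\leq\mu}a_\alpha(x)D_x^\alpha,\qquad
\scsym(A)(x,\xi)=\sum_{|\alpha|=\mu}a_\alpha(x)\xi^\alpha,\qquad
a_\alpha\in C^\infty(U,\L(E)).
$$

\subsection*{Function spaces}

A distributional section $u$ of $X$ over the interior belongs to $\scH^s_p(\Mbar,X)$ if
$\psi u\in H^s_p(\R^d,E)$ for every chart $U$ and every $\psi\in C_c^\infty(U)$.
Replacing $H^s_p$ by $\S$ gives the dense subspace $\dot C^\infty(\Mbar,X)$ of smooth
sections vanishing to infinite order at the boundary.

After a cut-off, a change of chart has the form $u\mapsto g\cdot(u\circ\kappa)$, where
$\kappa$ is the change of coordinates and the operator function $g$ is smooth with
compact support in the overlap. The Jacobian matrix of $\kappa$ relates two smooth frames
of $\scT\Mbar$. By \eqref{Bounded}, this matrix, its inverse, and $g$ are bounded with
all derivatives on $\supp g$. Hence the change of chart is bounded in $L_p$, uniformly in
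$p$. By the chain rule and the descriptions of $H^{\pm k}_p$ preceding \eqref{Mult}, it
is bounded in $H^s_p$ for integer $s$, and then by \eqref{Interpol} for all $s$.

Fix a finite cover by charts $U_i$, a partition of unity $\varphi_i\in C_c^\infty(U_i)$,
and functions $\psi_i\in C_c^\infty(U_i)$ with $\psi_i=1$ near $\supp\varphi_i$. By the
preceding paragraph, $\scH^s_p(\Mbar,X)$ is a Banach space with the norm
$\sum_i\|\varphi_iu\|_s$, and multiplication by $\psi_i$ is continuous in both directions
\begin{equation}\label{Transfer}
\scH^s_p(\Mbar,X)\longrightarrow H^s_p(\R^d,E),\qquad
H^s_p(\R^d,E)\longrightarrow\scH^s_p(\Mbar,X).
\end{equation}
For $s=0$ the bounds can be chosen independent of $p$.

\subsection*{$\RR$-boundedness of resolvents}

We write $\Lambda_R=\{\lambda\in\Lambda\st|\lambda|\geq R\}$. The following is
\cite[Theorem 5.5]{DK}, without the assumption of property $(\alpha)$.

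\begin{theorem}\label{Main}
Let $X\to\Mbar$ be a smooth bundle of Banach spaces of class $\HT$, let $\Lambda$ be a
closed sector, and let $A\in\scDiff^\mu(\Mbar;X)$, $\mu>0$, satisfy
$$
\spec\bigl(\scsym(A)\bigr)\cap\Lambda=\emptyset\qquad
\text{on }\scT^*\Mbar\setminus0.
$$
Then there is $R>0$ such that the following holds for all $s\in\R$ and $1<p<\infty$.
\begin{enumerate}[i)]
\item $A:\scH^{s+\mu}_p(\Mbar,X)\to\scH^s_p(\Mbar,X)$ is continuous, and with this domain
$A$ is closed in $\scH^s_p(\Mbar,X)$.
\item $A-\lambda:\scH^{s+\mu}_p(\Mbar,X)\to\scH^s_p(\Mbar,X)$ is invertible for
$\lambda\in\Lambda_R$.
\item The family $\lambda(A-\lambda)^{-1}$, $\lambda\in\Lambda_R$, is $\RR$-bounded in
$\L\bigl(\scH^s_p(\Mbar,X)\bigr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Abbreviate $\mathcal H^s=\scH^s_p(\Mbar,X)$. By \eqref{Bounded}, $A_i=\psi_iA$ is an
operator on $\R^d$ with coefficients in $C_b^\infty$. Since
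$A=\sum_i\psi_i\varphi_iA_i\psi_i$, the continuity of $A$ follows from \eqref{Lift},
\eqref{Mult}, and \eqref{Transfer}.

\medskip\noindent
\emph{Step 1: Parametrices.}
The operator $\scsym(A)(x,\xi)-\tau^\mu e^{i\theta}$ is invertible for $x\in U_i$,
$\zeta\in Z$, and $\theta\in I$. For $\xi\neq0$ this is the hypothesis, and for $\xi=0$
the operator is a nonzero scalar. The inverse is continuous, hence bounded on the compact
set where $x\in\supp\varphi_i\subset\Mbar$, $|\zeta|=1$, and $\theta\in I$. So
Proposition \ref{Local} applies to $A_i$ and $\varphi_i$ and provides symbols $b_i$,
$r_{ij}$, $r_{ij}'$. Put
\begin{align*}
P(\lambda)&=\sum_i\psi_i\op(b_i)(\lambda)\psi_i,&
K(\lambda)&=\sum_i\sum_{j=1}^\mu\psi_i\op(r_{ij})(\lambda)\psi_i,\\
P'(\lambda)&=\sum_i\psi_i\op'(b_i)(\lambda)\psi_i,&
K'(\lambda)&=\sum_i\sum_{j=1}^\mu\psi_i\op'(r_{ij}')(\lambda)\psi_i.
\end{align*}
The function $\op(b_i)(\lambda)v$ is supported in $\supp\varphi_i$, and
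$\op'(b_i)(\lambda)v$ depends only on the values of $v$ on $\supp\varphi_i$. Near this
set $\psi_i=1$ and $A_i=A$. As $\sum_i\varphi_i=1$, Proposition \ref{Local} gives
\begin{equation}\label{Parametrix}
(A-\lambda)P(\lambda)=1+K(\lambda),\qquad P'(\lambda)(A-\lambda)=1+K'(\lambda)
\end{equation}
on $\dot C^\infty(\Mbar,X)$. By Theorem \ref{Cones} and \eqref{Transfer}, all four
operators are continuous in $\mathcal H^s$, and
$P(\lambda):\mathcal H^s\to\mathcal H^{s+\mu}$ is continuous. By density the first
identity holds on $\mathcal H^s$ and the second on $\mathcal H^{s+\mu}$.

\medskip\noindent
\emph{Step 2: Fixed $s$ and $p$.}
By Theorem \ref{Cones} i) and the contraction principle there is $C=C(s,p)$ such that
for every $R'\geq1$ the $\RR$-bounds over $\Lambda_{R'}$ in $\L(\mathcal H^s)$ satisfy
$$
\RR(\lambda P)\leq C,\qquad \RR(K)+\RR(K')\leq C(R')^{-1/\mu}.
$$
Choose $R'$ so that the last bound is at most $\frac12$. For $\lambda\in\Lambda_{R'}$
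the operators $1+K(\lambda)$ and $1+K'(\lambda)$ are then invertible in $\mathcal H^s$.
By \eqref{Parametrix}, $A-\lambda:\mathcal H^{s+\mu}\to\mathcal H^s$ is surjective and
injective, and
$$
\lambda(A-\lambda)^{-1}=\lambda P(\lambda)\bigl(1+K(\lambda)\bigr)^{-1}.
$$
By Remark \ref{Rules} i) this family has $\RR$-bound at most $2C$. In particular $A$ has
a continuous resolvent and is therefore closed. This proves the theorem with
$R'=R'(s,p)$ in place of $R$.

\medskip\noindent
\emph{Step 3: A common threshold.}
Let $\rho_s$ be the resolvent set of $A$ in $\mathcal H^s$. By Lemma \ref{Young} there is
$R\geq1$, independent of $p$, such that $K(\lambda)$ and $K'(\lambda)$ have norm at most
$\frac12$ in $\mathcal H^0$ for $\lambda\in\Lambda_R$. Thus $\Lambda_R\subset\rho_0$ by
\eqref{Parametrix}.

We claim that $\rho_s$ does not depend on $s$. Let $s\leq s'\leq s+1$. By Step 2 there is
$\lambda_0\in\rho_s\cap\rho_{s'}$. The isomorphism
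$G=(A-\lambda_0)^{-1}:\mathcal H^s\to\mathcal H^{s+\mu}$ restricts to an isomorphism
$\mathcal H^{s'}\to\mathcal H^{s'+\mu}$. Hence $\lambda$ lies in $\rho_s$, respectively
$\rho_{s'}$, exactly when
$$
(A-\lambda)G=1-(\lambda-\lambda_0)G
$$
is bijective in $\mathcal H^s$, respectively $\mathcal H^{s'}$. Since
$G\mathcal H^s\subset\mathcal H^{s'}$, this operator preserves $\mathcal H^{s'}$ and
induces the identity on the quotient vector space $\mathcal H^s/\mathcal H^{s'}$. It is
therefore bijective in one of the two spaces if and only if it is bijective in the other.
This proves the claim, and with it ii).

Finally, $\Lambda_R$ is contained in the union of $\Lambda_{R'(s,p)}$ and a compact subset
of $\rho_s$. So iii) follows from Step 2 and Remark \ref{Rules} ii) and iii).
\end{proof}

\begin{corollary}\label{MaxReg}
Suppose that the hypotheses of Theorem \ref{Main} hold with
$\Lambda=\{\lambda\in\C\st\Re(\lambda)\geq0\}$. Then $A-R$, with domain
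$\scH^{s+\mu}_p(\Mbar,X)$, has maximal regularity in $\scH^s_p(\Mbar,X)$ for all $s\in\R$
and $1<p<\infty$.
\end{corollary}
\begin{proof}
The map $u\mapsto(\langle D\rangle^s\varphi_iu)_i$ identifies $\scH^s_p(\Mbar,X)$ with a
closed subspace of a finite sum of spaces $L_p(\R^d,E)$, so it is of class $\HT$. If
$\Re(\lambda)\geq0$, then $\lambda+R\in\Lambda_R$ and $|\lambda|\leq|\lambda+R|$. By
Theorem \ref{Main} and the contraction principle, $\lambda(A-R-\lambda)^{-1}$ is
$\RR$-bounded for $\Re(\lambda)\geq0$. The theorem of Weis stated in the introduction
now applies.
\end{proof}

\end{document}
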